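\documentclass[final,5p,times]{elsarticle}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\eq}[1]{Eq.~\eqref{#1}}
\newcommand{\secref}[1]{Sec.~\ref{#1}}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mcdot}{\!\cdot\!}
\newcommand{\Gout}{\Gamma_{\rm out}}

\begin{document}

\begin{frontmatter}

\title{\textbf{Convergence and Breakdown of Narrow-Jet Factorization in Exclusive Multijet Cross Sections}}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
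We determine when the factorization of exclusive $N$-jet cross sections in $e^+e^-$ collisions survives resummation. We work at single-logarithmic accuracy, to all orders in $y\simeq(\alpha_s/\pi)\ln(Q/\Lambda)$, where $\Lambda$ is the veto on energy outside the jets. The number of colors is finite and all non-global logarithms of this order are included. At one loop, corrections to factorization are suppressed by the jet separation measure $1/t^2$. We prove that the factorized cross section is the first term of a convergent expansion in the jet radii, and we bound every term with explicit constants that do not depend on the collinear regulator. For quark jets the corrections remain of order $1/t^2$ at all $y$. For an unmeasured gluon jet the bound is $t^{-2(1-C_Ay)}$, because the jet can absorb a soft gluon and become a color singlet. We compute the coefficient of this term at any fixed value of the regulator and find that the exponent is sharp. The factorized three-jet rate is therefore the true narrow-jet limit for $C_Ay<1$, and is too small by a power of $t$ for $C_Ay>1$. The same mechanism shows that the observed agreement of full-color and leading-color gap fractions in $H\to gg$ cannot hold for all radii and veto scales.
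\end{abstract}

\end{frontmatter}

\section{Introduction}

Cross sections for a fixed number of jets are used both to test Quantum Chromodynamics (QCD) and to model backgrounds to new particles. They are defined by cuts. The jets have a radius $R$, the energy outside them is kept below a scale $\Lambda$, and the shapes of some jets may be constrained as well. Each cut produces large logarithms. To resum them, one usually separates the cross section into factors that depend on one jet each and a soft factor that sees only the total color charge of each jet.

Ellis, Hornig, Lee, Vermilion and Walsh carried this out in Soft-Collinear Effective Theory for any number $N$ of jets \cite{Ellis:2009,Ellis:2010}. They showed that the one-loop hard, jet and soft anomalous dimensions sum to zero up to terms of order $1/t^2$, where
\begin{equation}
t=\frac{\tan(\psi/2)}{\tan(R/2)}
\end{equation}
and $\psi$ is the smallest angle between two jets. Their formula omits non-global logarithms \cite{DS,BMS}, which enter at the same logarithmic order. Banfi, Dasgupta, Khelifa-Kerfa and Marzani \cite{BDKM} argued, from a two-gluon calculation and coherence, that these supply one hemisphere factor per narrow jet, up to corrections of order $R^2$. Becher, Neubert, Rothen and Shao \cite{BNRS} derived the leading-power factorization for narrow jets in terms of multi-Wilson-line operators (see also \cite{CHL}). The hemisphere factor is now known at finite $N_c$ numerically \cite{HHU} and through six loops \cite{KK}, and subleading non-global logarithms have been resummed at large $N_c$ \cite{BDM,BSX}. The $\cO(R^2)$ terms of one-loop soft functions are also available \cite{Bertolini}.

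In this literature, corrections to the narrow-jet limit are estimated order by order in $\alpha_s$. After resummation such an estimate is insufficient. The Sudakov factor of a narrow jet is itself a power of $R$, so a power-suppressed configuration with a weaker Sudakov factor can compete with the leading one. We know of no earlier bound on the resummed corrections.

In this work we give such a bound and show that it is sharp. Let $S$ be the factor that resums the soft single logarithms, with exact dependence on the jet geometry and on $N_c$. We prove that $S$ has a convergent expansion in the jet radii. For fixed jet directions, and provided all $\kappa_k<1$, it gives
\begin{equation}
\label{main}
\frac{S}{\bra{\cM}e^{-y\Gamma_0}\ket{\cM}}
=\prod_{k=1}^N g_k(y_k)+\cO\Bigl(\sum_{k=1}^N R_k^{\,2(1-\kappa_k)}\Bigr)\,.
\end{equation}
Here $\cM$ is the Born color state, $\Gamma_0$ is the global anomalous dimension of Ref.~\cite{Ellis:2009}, and $g_k$ is the hemisphere factor. The variable $y_k\le y$ is the length of the evolution during which radiation into jet $k$ is allowed. The exponent is
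\begin{equation}
\label{kappa}
\kappa_k=\begin{cases}0 & \text{for a quark or antiquark jet,}\\ C_A\,y_k & \text{for a gluon jet.}\end{cases}
\end{equation}
For three jets we also find the leading correction explicitly, and show that it overtakes the factorized result when $\kappa_k>1$.

The physical ingredient behind \eq{kappa} has a long history. Color-singlet gluon pairs were studied at fixed order as a source of rapidity gaps in $e^+e^-$ annihilation \cite{BBL,EllisRoss}, and singlet exchange is known to dominate wide gaps in hadron collisions \cite{OS,FKS}. We also use the stereographic description of soft radiation \cite{Hatta}, the fact that its evolution has Lindblad form \cite{Neill,NV}, and a standard norm estimate for such equations \cite{Davies}. Our new step is to show that every interaction between different jets is bounded by the veto rate itself. This remains true for complex jet radii, so Cauchy's inequality controls all power corrections at once.

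In \secref{sec:cuts} we set up the cuts and the geometry. In \secref{sec:fact} we define $S$ and state the factorization theorem, and in \secref{sec:RGE} we derive the norm estimate. \secref{sec:anom} contains the exact soft anomalous dimension and the proof of the theorem. In \secref{sec:app} we calculate the leading correction for gluon jets and apply it to $e^+e^-\to3$ jets and $H\to gg$.

\section{Phase Space Cuts and the Jet Geometry}
\label{sec:cuts}

A color-singlet source at the scale $Q$ produces $N\ge2$ massless quarks, antiquarks and gluons along directions $n_k$. Their Casimirs are $C_k=C_F$ or $C_A$. Jet $k$ is the cone of half-angle $R_k$ about $n_k$, which is how the anti-$k_T$ algorithm acts on soft radiation \cite{antikt}.

We order gluons by their energy $\omega$ and use the variable
\begin{equation}
s(\omega)=\int_\omega^Q\frac{d\mu}{\mu}\frac{\alpha_s(\mu)}{\pi}\,,\qquad y=s(\Lambda)\,.
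\end{equation}
Emissions outside the jets are vetoed for $0<s<y$. A cut $\tau_a^k$ on the angularity of jet $k$ also vetoes emissions at finite angle inside that jet, if their energy exceeds $\mu_k\sim Q\tau_a^k$. We assume $\mu_k\ge\Lambda$, and set $\mu_k=Q$ for unmeasured jets. Jet $k$ is then \emph{closed} for $s<s(\mu_k)$ and \emph{open} during the remaining interval, of length $y_k=y-s(\mu_k)$. In the power counting of Ref.~\cite{Ellis:2009}, $y_k=0$ for measured jets and $y_k=y$ for unmeasured ones.

Let $\psi_{kl}$ be the angle between two jet axes, and $\psi$ the smallest such angle. Our expansion parameters are
\begin{equation}
\eps_k=\frac{r_k}{\tan(\psi/4)}\,,\qquad r_k=\tan\frac{R_k}{2}\,.
\end{equation}
For $N\ge3$ we have $\psi\le2\pi/3$, so for equal radii $2/t\le\eps_k\le3/t$. Unlike $1/t$, the parameter $\eps_k$ does not vanish for two back-to-back jets.

We label a direction at angles $(\theta,\phi)$ from $n_k$ by $u=e^{i\phi}\tan(\theta/2)/r_k$. Each jet becomes a unit disk, and we write $\int_u=\int_{\abs{u}<1}d^2u/\pi$. For points $u$ in jet $k$ and $v$ in jet $l\ne k$, separated by an angle $\theta$,
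\begin{equation}
\label{chord}
\begin{split}
\sin\frac{\theta}{2}&=\frac{\sin(\psi_{kl}/2)\;e^{f_{kl}(u,v)}}{\sqrt{(1+r_k^2\abs{u}^2)(1+r_l^2\abs{v}^2)}}\,,\\
f_{kl}(u,v)&=\ln\abs{1-a_{kl}u-a_{lk}v-b_{kl}uv}\,.
\end{split}
\end{equation}
Here $a_{kl}=r_ke^{-i\phi_{kl}}\cot(\psi_{kl}/2)$ and $b_{kl}=r_kr_le^{-i(\phi_{kl}+\phi_{lk})}$, where $\phi_{kl}$ is the azimuth of $n_l$ about $n_k$. For two points $u,v$ in the same jet, the numerator is replaced by $r_k\abs{u-v}$.

\eq{chord} is the chord formula of stereographic projection. To obtain it, use the rotation $z=(T-w)/(1+Tw)$, with $T=\tan(\psi_{kl}/2)$, which relates the projections about the two axes when $\phi_{kl}=\phi_{lk}=0$. Since $\tan(\psi/2)\ge2\tan(\psi/4)$ and $\tan(\psi/4)\le1$,
\begin{equation}
\label{absize}
\abs{a_{kl}}\le\eps_k/2\,,\qquad\abs{b_{kl}}\le\eps_k\eps_l\,.
\end{equation}

\section{Factorized Soft Evolution in $N$-Jet Production}
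\label{sec:fact}

We take $\alpha_s\to0$ at fixed $y$, $y_k$ and geometry. The cumulative cross section is then the product of the Born cross section, a collinear factor for each measured jet that depends on that jet alone, and a soft factor $S$. The factor $S$ is generated by energy-ordered eikonal emissions \cite{Weigert,CH,BNRS,AMetal}. This standard evolution is our starting point, and we now write it out.

Partons with color charges $\bT_i$ in an overall singlet radiate through the current
\begin{equation}
\label{current}
\bJ=\nabla\varphi\,,\qquad\varphi(n)=\sum_i\bT_i\ln\sin\frac{\theta_{ni}}{2}\,,
\end{equation}
where $\theta_{ni}$ is the angle between $n$ and parton $i$. The gradient and the measure $d^2z/\pi$ may be taken in any stereographic coordinate $z$. By color conservation, a singlet density matrix $\rho$ obeys
\begin{equation}
\frac{d^2z}{\pi}\,\bJ\rho\,\bJ=-\frac{d\Omega}{4\pi}\sum_{i\ne j}\frac{n_i\mcdot n_j}{(n_i\mcdot n)(n_j\mcdot n)}\,\bT_i\rho\,\bT_j\,,
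\end{equation}
which is the usual dipole formula. Inside jet $k$, \eq{chord} gives $\bJ=\bJ_k+\bE_k$, with
\begin{equation}
\label{JE}
\begin{split}
\bJ_k(u)&=\sum_{i\in k}\bT_i\,\frac{u-u_i}{\abs{u-u_i}^2}\,\theta(\abs{u-u_i}-\delta)\,,\\
\bE_k(u)&=\nabla_u\sum_{l\ne k}\sum_{j\in l}\bT_j\,f_{kl}(u,u_j)\,.
\end{split}
\end{equation}
Here $u-u_i$ is read as a real two-vector, and we have inserted a collinear regulator $0<\delta<1$. No regulator is needed outside the jets. Dot products and norms below include the sums over adjoint and two-vector indices.

A real emission into an open jet acts on the color state by $L(x)=\bJ_k+\bE_k$. The label $x$ stands for the jet, the position $u$, and the color and polarization of the gluon. Virtual corrections are generated by
\begin{equation}
\label{Gdef}
2G=\Gout+\sum_k\int_u(\bJ_k+\bE_k)^2\,,\qquad\Gout=\int_{\rm out}\frac{d^2z}{\pi}\,\bJ^2\,.
\end{equation}
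Coulomb phases drop out because all partons are outgoing. For a closed jet, $\int_u\bJ_k^2=C_k\ln(1/\delta^2)$ is a number. It belongs to the collinear factor of that jet, and we omit it from $G$. With $U(s,s')=\mathcal{P}\exp(-\int_{s'}^sG)$, the amplitude for $m$ gluons is
\begin{equation}
\label{history}
\Psi_m=U(y,s_m)L(x_m)\cdots L(x_1)U(s_1,0)\ket{\cM}\,,
\end{equation}
where $\langle\cM|\cM\rangle=1$. The soft factor is
\begin{equation}
\label{Sdef}
S=\norm{\Psi}^2\equiv\sum_{m=0}^\infty\int_{0<s_1<\dots<s_m<y}\int_{x_1,\dots,x_m}\norm{\Psi_m}^2\,.
\end{equation}

To state the result we need the color multipoles of each jet,
\begin{equation}
\label{multipoles}
\begin{gathered}
\bA_{kn}=\sum_{i\in k}\bT_i\,u_i^n\,,\qquad\bQ_k=\bA_{k0}\,,\qquad\bC_k=\bQ_k^2\,,\\
V_k=\sum_{n\ge1}\frac1n\,\bA_{kn}^\dagger\mcdot\bA_{kn}\,,
\end{gathered}
\end{equation}
and the global anomalous dimension
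\begin{equation}
\label{Gamma0}
\Gamma_0=\sum_k\bC_k\ln\frac{1}{r_k^2}-\sum_{k\ne l}\bQ_k\mcdot\bQ_l\ln\frac{n_k\mcdot n_l}{2}\,.
\end{equation}
We define $g_k(y)$ by Eqs.~\eqref{history} and \eqref{Sdef} for a single parton at $u=0$, with
\begin{equation}
\label{single}
L=\bJ_k\,,\qquad2G=V_k+\int_u\bJ_k^2\,.
\end{equation}
The operator $V_k$ is the rate of emission into $\abs{u}>1$ with the monopole term removed. Thus $g_k$ is the hemisphere non-global factor at finite $N_c$. As $\delta\to0$ it begins $1-\pi^2C_kC_Ay^2/12$, in agreement with Ref.~\cite{DS}.

\medskip\noindent\textbf{Factorization theorem.} \emph{Let $\eps_k<1/(2N)$ for every $k$. For all $y\ge y_k\ge0$, all $N_c\ge2$, all $\delta$ and every Born state, $S$ is the sum of an absolutely convergent series}
\begin{equation}
\label{series}
S=\sum_{\nu_1,\dots,\nu_N\ge0}S_\nu\,.
\end{equation}
\emph{The term $S_\nu$ is $\prod_kr_k^{2\nu_k}$ times a function that depends on the radii only through $\Gamma_0$. The first term is}
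\begin{equation}
\label{S0}
S_0=\bra{\cM}e^{-y\Gamma_0}\ket{\cM}\prod_kg_k(y_k)\,.
\end{equation}
\emph{With $\kappa_k$ given by \eq{kappa}, every term obeys}
\begin{equation}
\label{bound}
\abs{S_\nu}\le\prod_k(e\,\eps_k^2)^{C_ky}\prod_{k:\,\nu_k>0}\frac{(2N\eps_k)^{2\nu_k}}{(e\,\eps_k^2)^{\kappa_k}}\,.
\end{equation}
\emph{If $y_k=0$, all terms with $\nu_k>0$ vanish.}
\medskip

Summing the geometric series gives the explicit error
\begin{equation}
\label{error}
\frac{\abs{S-S_0}}{\prod_k(e\,\eps_k^2)^{C_ky}}\le\prod_k\left[1+\frac{4N^2\eps_k^2\,(e\,\eps_k^2)^{-\kappa_k}}{1-4N^2\eps_k^2}\right]-1\,.
\end{equation}
At fixed directions, $\bra{\cM}e^{-y\Gamma_0}\ket{\cM}$ is bounded below by a positive constant times $\prod_k\eps_k^{2C_ky}$, so \eq{main} follows. The numerical constants have not been optimized.

The scope of the theorem is as follows.
\begin{enumerate}
\item It concerns the single-logarithmic tower. The radii are made small after the limit $\alpha_s\to0$ at fixed $y$. Terms $\alpha_s\ln R$ without a logarithm of the energy cuts are not resummed.

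\item The jets are rigid cones. The clustering logarithms of the $k_T$ and Cambridge-Aachen algorithms are not covered, and neither are shape cuts with $\mu_k\ll\Lambda$.

\item The bounds are independent of $\delta$, so they hold in any limit $\delta\to0$. That limit exists order by order, by collinear safety. We do not prove that it exists for the resummed series, and the lower bounds of \secref{sec:app} are proved at fixed $\delta$.
\end{enumerate}

\section{Renormalization Group Evolution}
\label{sec:RGE}

We will need the evolution \eq{history} for operators $G$ and $L$ that are not the physical ones, and for which $G$ is not Hermitian. Let $\Psi_m(s)$ be the amplitude evolved up to $s$. From here on, its norm includes the integral over the $m$ emissions. Then
\begin{equation}
\label{RGE}
\frac{d}{ds}\norm{\Psi_m}^2=-\bra{\Psi_m}G+G^\dagger\ket{\Psi_m}+\int_x\norm{L(x)\Psi_{m-1}}^2\,.
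\end{equation}
The differentiation is legitimate. At fixed $m$ and $\delta$, all the operators we use are bounded except $V_k$, which is nonnegative and has an integrable logarithmic singularity at the edge of the cone.

Define the loss operator
\begin{equation}
\label{loss}
\Delta=G+G^\dagger-\int_xL^\dagger(x)L(x)\,.
\end{equation}
Suppose that $\Delta\ge\gamma(s)$, a number, on all states that can be reached at time $s$. Sum \eq{RGE} over $m\le M$ and add the nonnegative term $\int_x\norm{L\Psi_M}^2$ to the right-hand side. The partial sum $p_M=\sum_{m\le M}\norm{\Psi_m}^2$ then obeys $dp_M/ds\le-\gamma\,p_M$. Letting $M\to\infty$ gives
\begin{equation}
\label{norm}
\norm{\Psi(y)}^2\le\exp\Bigl[-\int_0^yds\,\gamma(s)\Bigr]\,.
\end{equation}
This estimate involves neither the number of gluons nor the rate of collinear emission.

\section{Anomalous Dimensions and Convergence of Factorization}
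\label{sec:anom}

We first compute $\Gout$ for an arbitrary set of partons inside the cones. We then continue the evolution to complex radii, bound its loss operator, and deduce the theorem.

\subsection{Soft Anomalous Dimension}

On a singlet state, \eq{chord} gives, near cone $k$,
\begin{equation}
\begin{split}
\varphi&=\bQ_k\ln r_k+\sum_{i\in k}\bT_i\ln\abs{u-u_i}+\chi_k(u)\,,\\
\chi_k&=\sum_{l\ne k}\Bigl[\bQ_l\ln\sin\frac{\psi_{kl}}{2}+\sum_{j\in l}\bT_jf_{kl}(u,u_j)\Bigr]\,.
\end{split}
\end{equation}
We have dropped an additive constant that is the same for all $k$. The potential is harmonic outside the cones, so Green's identity gives
\begin{equation}
\Gout=-2\sum_k\int_0^{2\pi}\frac{d\phi}{2\pi}\;\varphi\cdot\frac{\partial\varphi}{\partial\abs{u}}\bigg|_{\abs{u}=1}\,.
\end{equation}
Near $\abs{u}=1$,
\begin{equation}
\sum_{i\in k}\bT_i\ln\abs{u-u_i}=\bQ_k\ln\abs{u}-\sum_{n\ge1}\frac{\bA_{kn}u^{-n}+\text{h.c.}}{2n}\,,
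\end{equation}
while $\chi_k$ is harmonic in the disk, with $\nabla\chi_k=\bE_k$.

The zero Fourier mode contributes $\bC_k\ln(1/r_k^2)-2\bQ_k\mcdot\chi_k(0)$. In mode $n\ge1$, the decaying and growing parts have radial derivatives $-n$ and $+n$ times themselves, so their cross terms cancel. The decaying parts sum to $V_k$ and the growing parts to $-\int_u\bE_k^2$. Therefore
\begin{equation}
\label{Gout}
\Gout=\Gamma_0+\sum_kV_k+B-\sum_k\int_u\bE_k^2\,,
\end{equation}
where
\begin{equation}
\label{Bdef}
\begin{split}
B&=-2\sum_{k\ne l}\sum_{j\in l}\bQ_k\mcdot\bT_j\,f_{kl}(0,u_j)\\
&=\sum_{k\ne l}\sum_{n\ge1}\frac1n\,\bQ_k\mcdot\bigl(a_{lk}^n\bA_{ln}+\bar a_{lk}^n\bA_{ln}^\dagger\bigr)\,.
\end{split}
\end{equation}

As a check, take only the Born partons. Then $V_k=B=0$ and
\begin{equation}
\int_u\bE_k^2=-\sum_{i,j\ne k}\bT_i\mcdot\bT_j\ln\abs{1-a_{ki}\bar a_{kj}}\,.
\end{equation}
Multiplied by $\alpha_s/\pi$, this equals the sum of the power-suppressed terms for an unmeasured jet $k$ in Table~2 of Ref.~\cite{Ellis:2009}. These are the terms that spoil the one-loop consistency condition there.

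\eq{Gout} also gives a lower bound on $\Gamma_0$. Apply it to $N$ partons on the axes, in arbitrary representations, with cones of half-angle $\psi/2$. These cones do not overlap, and for them $\Gamma_0=\Gout+\sum_k\int_u\bE_k^2\ge0$. Restoring the true radii, we find on all singlet states
\begin{equation}
\label{G0bound}
\Gamma_0\ge\sum_k\bC_k\ln\frac{1}{\eps_k^2}\,.
\end{equation}

Now insert \eq{Gout} into \eq{Gdef}. The terms $\bE_k^2$ cancel. For a single parton at $u=0$, $\int_u\bJ_k\mcdot\bE_k$ vanishes by azimuthal integration. Hence
\begin{equation}
\label{G}
2G=\Gamma_0+\sum_kV_k+B+\sum_{k\ \rm open}\int_u\bigl(\bJ_k^2+2\bJ_k\mcdot\bE_k\bigr)\,.
\end{equation}

\subsection{Complex Radii and the Leading Term}
\label{sec:leading}

We introduce a complex parameter $\zeta_k$ for each jet. In $\bE_k$ and $B$, but not in $\Gamma_0$, we replace $f_{kl}$ by
\begin{equation}
\label{deform}
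\begin{split}
&\tfrac12\ln\bigl(1-\zeta_ka_{kl}u-\zeta_la_{lk}v-\zeta_k\zeta_lb_{kl}uv\bigr)\\
&+\tfrac12\ln\bigl(1-\zeta_k\bar a_{kl}\bar u-\zeta_l\bar a_{lk}\bar v-\zeta_k\zeta_l\bar b_{kl}\bar u\bar v\bigr)\,.
\end{split}
\end{equation}
With $L=\bJ_k+\bE_k$ and \eq{G}, this defines amplitudes $\Psi(\zeta)$. The physical ones are at $\zeta_k=1$. The deformation depends on $\zeta_k$ and $r_k$ only through their product, and it does not depend on $\zeta_k$ at all if jet $k$ is never open. It has two further properties.

First, it is invariant under $\zeta_k\to-\zeta_k$ combined with $u_i\to-u_i$ for all partons in jet $k$. Under this operation $G$ is unchanged, and $L$ changes sign for emissions into jet $k$ only. Reversing the sign of $\zeta_k$ therefore acts on $\Psi$ by a unitary map that is independent of $\zeta$. It follows that
\begin{equation}
F(\zeta)=\langle\Psi(\bar\zeta)|\Psi(\zeta)\rangle
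\end{equation}
is even in each $\zeta_k$ separately.

Second, suppose $\zeta_k=0$. Then $\bE_k=0$, and the other jets see jet $k$ only through $\bQ_k$. The operators $V_k$ and $\int_u\bJ_k^2$ commute with $\bQ_k$. Emission by $\bJ_k$ does too, once the new gluon is counted in $\bQ_k$. The representation of jet $k$ is therefore conserved, and the internal evolution \eq{single} commutes with all remaining operators. This evolution is a color-invariant map acting on the irreducible representation of the Born parton. By Schur's lemma it multiplies inner products by a number, which is $g_k(y_k)$.

If all $\zeta_k=0$, the only operator left is $\Gamma_0$. Thus $F(0)$ is the factorized expression \eq{S0}.

\subsection{Bounds on the Interactions between Jets}

The operators $\bJ_k$ and $\bE_k$ act on different partons and commute. The collinear terms therefore cancel in \eq{loss}, even for complex $\zeta$, leaving
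\begin{equation}
\label{Delta}
\Delta=\Gamma_0+\sum_kV_k+\frac{B+B^\dagger}{2}-\sum_{k\ \rm open}\int_u\bE_k^\dagger\mcdot\bE_k\,.
\end{equation}
In particular, $\Delta$ is independent of $\delta$. We now show that its last two terms are controlled by $\bC_k$ and $V_k$ throughout the polydisk
\begin{equation}
\label{polydisk}
\abs{\zeta_k}\,\eps_k\le\eta\equiv\frac{1}{2N}\le\frac14\,.
\end{equation}
Fix the parton positions and a color vector $\xi$. Write $c_k=\bra{\xi}\bC_k\ket{\xi}$, $v_k=\bra{\xi}V_k\ket{\xi}$ and $w_k=c_k+v_k$. Since $\bT_i\mcdot\bT_j$ is symmetric in $i$ and $j$, we have $\norm{\bA_{kn}\xi}=\norm{\bA_{kn}^\dagger\xi}$.

For $B$, we use \eq{absize} and the Cauchy-Schwarz inequality:
\begin{equation}
\label{Bbound}
\begin{split}
\abs{\bra{\xi}B\ket{\xi}}&\le\sum_{k\ne l}\sqrt{c_k}\sum_{n\ge1}\frac2n\Bigl(\frac\eta2\Bigr)^n\norm{\bA_{ln}\xi}\\
&\le2\lambda\sum_{k\ne l}\sqrt{c_kv_l}\le\frac12\sum_kw_k\,.
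\end{split}
\end{equation}
Here $\lambda^2=-\ln(1-\eta^2/4)\le\eta^2$. The last step uses $2\sqrt{c_kv_l}\le c_k+v_l$ and $(N-1)\eta<1/2$.

For $\bE_k$, expand the deformed potential as
\begin{equation}
\chi_k(u)-\chi_k(0)=\frac12\sum_{m\ge1}\bigl(u^m\,\mathbf{p}_m+\bar u^m\,\tilde{\mathbf{p}}_m\bigr)\,.
\end{equation}
Orthogonality of the modes on the disk gives
\begin{equation}
\int_u\norm{\bE_k\xi}^2=\frac12\sum_{m\ge1}m\bigl(\norm{\mathbf{p}_m\xi}^2+\norm{\tilde{\mathbf{p}}_m\xi}^2\bigr)\,.
\end{equation}
Each $\mathbf{p}_m$ is a linear combination of the $\bA_{ln}$ with $l\ne k$ and $n\ge0$, and each $\tilde{\mathbf{p}}_m$ is a combination of their adjoints. By \eq{absize}, the coefficients are bounded in modulus by the coefficients $d_{mn}$ of $u^mv^n$ in
\begin{equation}
H(u,v)=-\ln\bigl[1-\eta(u+v)/2-\eta^2uv\bigr]\,.
\end{equation}
Also $\norm{\bA_{ln}\xi}\le\max(1,n)\sqrt{w_l}$. Hence $\sum_mm\norm{\mathbf{p}_m\xi}\le\sigma\sum_{l\ne k}\sqrt{w_l}$, and likewise for $\tilde{\mathbf{p}}_m$, with
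\begin{equation}
\begin{split}
\sigma&=\sum_{m,n}m\max(1,n)\,d_{mn}=\partial_uH(1,0)+\partial_u\partial_vH(1,1)\\
&=\frac{\eta}{2-\eta}+\frac{5\eta^2}{4(1-\eta-\eta^2)^2}\le\Bigl(\frac47+\frac{80}{121}\Bigr)\eta<\frac{5\eta}{4}\,.
\end{split}
\end{equation}
Using $\sum_mm\norm{\mathbf{p}_m\xi}^2\le(\sum_mm\norm{\mathbf{p}_m\xi})^2$ and summing over $k$,
\begin{equation}
\label{Ebound}
\sum_k\int_u\norm{\bE_k\xi}^2\le(N-1)^2\sigma^2\sum_kw_k\le\frac12\sum_kw_k\,.
\end{equation}

We now insert Eqs.~\eqref{Bbound}, \eqref{Ebound} and \eqref{G0bound} into \eq{Delta}. The $V_k$ cancel, and we obtain
\begin{equation}
\label{key}
\Delta\ge\Gamma_0-\sum_k\bC_k\ge\sum_k\bC_k\ln\frac{1}{e\,\eps_k^2}\,.
\end{equation}
This holds for any number of gluons at any positions inside the cones.

\subsection{Convergence of Factorization}

The logarithms in \eq{key} are positive, so it remains to bound each $\bC_k$ from below. We have $\bC_k=C_k$ while jet $k$ is closed, and at all times if $\zeta_k=0$.

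In the remaining cases the jet consists of its Born parton and gluons, so it has the $N$-ality of the Born parton. The smallest Casimir of $SU(N_c)$ with $N$-ality $\pm1$ is $C_F$. A quark jet therefore always has $\bC_k\ge C_F$. For an open gluon jet we have only $\bC_k\ge0$. \eq{norm} now gives, in the polydisk \eq{polydisk},
\begin{equation}
\label{apriori}
\norm{\Psi(\zeta)}^2\le\prod_k(e\,\eps_k^2)^{C_ky}\prod_{k:\,\zeta_k\ne0}(e\,\eps_k^2)^{-\kappa_k}\,.
\end{equation}

Each $\Psi_m$ is holomorphic in $\zeta$, and \eq{apriori} bounds the sum over $m$ uniformly. Thus $\Psi$ and $F$ are holomorphic inside the polydisk, and $\abs{F}$ obeys the same bound. Since $F$ is even in each variable,
\begin{equation}
F(\zeta)=\sum_\nu S_\nu\prod_k\zeta_k^{2\nu_k}\,.
\end{equation}
To extract $S_\nu$, set $\zeta_k=0$ for those $k$ with $\nu_k=0$. Integrate the other variables around the circles $\abs{\zeta_k}=1/(2N\eps_k)$. Cauchy's inequality with \eq{apriori} gives \eq{bound}. For $\eps_k<1/(2N)$ the physical point $\zeta_k=1$ lies inside the polydisk, which gives \eq{series}. The remaining statements were shown in \secref{sec:leading}, and the theorem is proved.

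\section{Application: Gluon Jets in $e^+e^-\to3$ Jets and $H\to gg$}
\label{sec:app}

We now show that the exponent $\kappa_k$ is attained. In this section we fix $y>0$, $\delta$, the directions and the ratios of the radii, and let $\eps=\max_k\eps_k\to0$. The letter $K$ denotes positive constants independent of $\eps$.

\subsection{The Color-Singlet Channel}

Let $k$ be an unmeasured gluon jet, and let $S_{(k)}$ be the term of \eq{series} with $\nu_k=1$ and all other $\nu_l=0$. At first order in $\zeta_k$, the other jets produce a uniform field inside jet $k$:
\begin{equation}
\bE_k^{(1)}=-r_k\,\cE_k\,,\qquad\cE_k=\sum_{l\ne k}\bQ_l\,\hat e_{kl}\cot\frac{\psi_{kl}}{2}\,,
\end{equation}
where $\hat e_{kl}$ is the unit two-vector at azimuth $\phi_{kl}$. Contracting its adjoint index with that of the Born gluon defines a state $\cM_k=\cE_k^c\cM^c$ of the other $N-1$ partons. Let $\Gamma_0^{(k)}$ be \eq{Gamma0} with jet $k$ deleted.

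We need one more single-jet function. Let $h(y)$ be the norm \eq{Sdef} for the evolution \eq{single}, started from a color-singlet pair of gluons at $0$ and $u$, and averaged with $\int_u$. It is positive, because the term with no further emission is. It is continuous, because the other terms sum to a convolution in the time of the first emission. Its expansion begins $1-C_Ay$.

Define $\ell=\ln(1/\eps_k^2)$, $\gamma=\sum_{l\ne k}C_l\ln(1/\eps_l^2)$ and $D=e^{-\gamma y}$. We will show that
\begin{equation}
\label{sharp}
\begin{split}
S_{(k)}={}&\frac{r_k^2\,h(y)}{(N_c^2-1)\,C_A\,\ell}\,\bra{\cM_k}e^{-y\Gamma_0^{(k)}}\ket{\cM_k}\prod_{l\ne k}g_l(y_l)\\
&+o(\eps^2D/\ell)\,.
\end{split}
\end{equation}
The Sudakov factor of jet $k$ is absent from this expression.

Set $\zeta_l=0$ for $l\ne k$. By \secref{sec:leading}, each of these jets contributes $g_l(y_l)$ and otherwise acts as a single parton on its axis. We may therefore take them to be closed. Expanding $\Psi=\sum_j\zeta_k^j\Psi^{(j)}$, we have
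\begin{equation}
S_{(k)}=\norm{\Psi^{(1)}}^2+2\,{\rm Re}\,\langle\Psi^{(0)}|\Psi^{(2)}\rangle\,.
\end{equation}
\eq{G0bound} gives $\norm{\Psi^{(0)}(s)}^2\le e^{-(\gamma+C_A\ell)s}$. Cauchy's inequality with \eq{apriori} gives $\norm{\Psi^{(2)}}\le K\eps^2\sqrt D$. The second term is thus $\cO(\eps^{2+C_Ay}D)$, which is negligible.

The amplitude $\Psi^{(1)}$ arises from $\Psi^{(0)}$ by one insertion, followed by evolution at $\zeta=0$. The insertion is either an emission by $\bE_k^{(1)}$ or the virtual term $-\tfrac12B^{(1)}-\int_u\bJ_k\mcdot\bE_k^{(1)}$, where $B^{(1)}$ is the coefficient of $\zeta_k$ in $B$.

Let $P$ project on states in which jet $k$ is a singlet. It commutes with the evolution at $\zeta=0$. Let $\Phi$ be the part of $P\Psi^{(1)}$, or of $(1-P)\Psi^{(1)}$, that is generated from a part $\xi$ of $\Psi^{(0)}$. We differentiate its norm as in \secref{sec:RGE}. The terms $\bJ_k\mcdot\bE_k^{(1)}$ cancel between real and virtual contributions, and
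\begin{equation}
\frac{d\norm{\Phi}^2}{ds}\le-\bra{\Phi}\Gamma_0+V_k\ket{\Phi}+\abs{\bra{\Phi}B^{(1)}\ket{\xi}}+K\eps^2\norm{\xi}^2.
\end{equation}
Letting the multipole $\bA_{k1}$ in $B^{(1)}$ act on $\Phi$, we bound the middle term by
\begin{equation}
K\eps\,\norm{V_k^{1/2}\Phi}\,\norm{\xi}\le\bra{\Phi}V_k\ket{\Phi}+\tfrac14K^2\eps^2\norm{\xi}^2\,.
\end{equation}
Together with \eq{G0bound}, this gives
\begin{equation}
\label{gronwall}
\norm{\Phi(y)}^2\le K\eps^2\int_0^yds\,e^{-(\gamma+c\ell)(y-s)}\norm{\xi(s)}^2\,.
\end{equation}
Here $c=0$ for $P$. For $1-P$ we have $c=C_A$, the smallest nonzero Casimir in the product of two adjoints. There are three contributions to consider.
\begin{enumerate}
\item[(A)] The non-singlet part, with $\xi=\Psi^{(0)}$. \eq{gronwall} bounds its squared norm by $K\eps^{2+2C_Ay}D$.

\item[(B)] The singlet part generated after at least one emission. The probability of no emission is $\delta^{2C_As}$, so
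\begin{equation*}
\norm{\xi(s)}^2\le C_A\,s\ln(1/\delta^2)\,e^{-(\gamma+C_A\ell)s}\,.
\end{equation*}
\eq{gronwall} bounds the squared norm by $K\eps^2D/\ell^2$.

\item[(C)] The singlet part generated from the Born partons alone. The virtual insertion vanishes on them, so the first gluon is emitted by $\bE_k^{(1)}$. The resulting singlet pair then decouples from the other jets.
\end{enumerate}
The squared norm of (C) is exactly
\begin{equation}
\begin{split}
&\frac{r_k^2}{N_c^2-1}\int_0^yds\;\delta^{2C_As}\,h(y-s)\\
&\qquad\times\bigl\lVert e^{-(y-s)\Gamma_0^{(k)}/2}\,\cE_k^c\,\bigl(e^{-s\Gamma_0/2}\cM\bigr)^c\bigr\rVert^2\,.
\end{split}
\end{equation}
The integrand is $De^{-C_A\ell s}$ times a continuous function of $s$ that does not depend on $\eps$. The integral is therefore asymptotic to its integrand at $s=0$ divided by $C_A\ell$. The interference of (B) and (C) is $\cO(\eps^2D\,\ell^{-3/2})$, and (A) is orthogonal to both. This proves \eq{sharp}.

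\subsection{Three Jets}

For $e^+e^-\to q\bar qg$ the Born state is $\cM^c=t^c/\sqrt{C_FN_c}$. The vector $\bT_q^c\cM^c=-\bT_{\bar q}^c\cM^c$ is a $q\bar q$ singlet of squared norm $C_F$. Define
\begin{equation}
x=2\,r_g^2\,\frac{n_q\mcdot n_{\bar q}}{(n_q\mcdot n_g)(n_{\bar q}\mcdot n_g)}\,,
\end{equation}
which is of order $1/t^2$. If $z_q$ and $z_{\bar q}$ are stereographic coordinates about the gluon axis, then $x=r_g^2\abs{1/z_q-1/z_{\bar q}}^2$. Hence $r_g^2\norm{\cM_g}^2=C_Fx$.

In the Born state, $2\bT_q\mcdot\bT_{\bar q}=C_A-2C_F$ and $2\bT_q\mcdot\bT_g=2\bT_{\bar q}\mcdot\bT_g=-C_A$. In the $q\bar q$ singlet, $2\bT_q\mcdot\bT_{\bar q}=-2C_F$. The two anomalous dimensions are therefore numbers, and they differ by
\begin{equation}
\Gamma_0-\Gamma_0^{(g)}=N_c\ln(1/x)\,.
\end{equation}
By \eq{bound}, the terms of \eq{series} other than $S_0$ and $S_{(g)}$ have relative size $\cO(\eps^2+\eps^{4-2N_cy})$. For an unmeasured gluon jet and every $y>0$, \eq{sharp} now gives
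\begin{equation}
\label{threejet}
\frac{S}{S_0}=1+\frac{h(y)}{g_g(y)}\,\frac{x^{\,1-N_cy}}{2N_c^2\ln(1/x)}\,\bigl[1+o(1)\bigr]\,.
\end{equation}
The quark jets may be measured or unmeasured. For $N_cy\le1$ the correction vanishes as $t\to\infty$, but more slowly than $1/t^2$. For $N_cy>1$ it diverges. The events that pass the veto are then dominated by those in which the gluon jet is a color singlet.

The growth is not caused by the regulator. To see this, count $y\Gamma_0$ as order one and keep the first order in the remaining powers of $y$. Only the one-gluon term contributes to $S_{(g)}$, and the interference of $\bJ_g$ with $\bE_g$ vanishes by azimuthal integration. The singlet channel then gives a relative correction
\begin{equation}
\frac{x}{2N_c}\int_0^yds\;x^{-N_c(y-s)}=\frac{x\,y}{2N_c}\sum_{n\ge0}\frac{[N_cy\ln(1/x)]^n}{(n+1)!}\,,
\end{equation}
which does not involve $\delta$. The $n=0$ term is part of the one-loop $1/t^2$ correction of Ref.~\cite{Ellis:2009}. Every term is power suppressed, as the fixed-order arguments of Refs.~\cite{BDKM,BNRS} require, although for $N_cy>1$ the sum is not.

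With one-loop running, $y=(2/\beta_0)\ln[\alpha_s(\Lambda)/\alpha_s(Q)]$, where $\beta_0=11-2n_f/3$. For $n_f=5$ the threshold $y=1/3$ is reached when the coupling has grown by a factor $e^{23/18}\approx3.6$. The prefactor $1/(2N_c^2)$ in \eq{threejet} keeps the effect small at moderate radii, and removes it altogether in the large-$N_c$ limit.

\subsection{Two Gluon Jets}

Numerical studies of $H\to gg$ with wide cones find that the normalized full-color gap fraction agrees closely with the leading-color one \cite{HU,FPT}. The latter is the square of the planar gap fraction for a quark dipole. We can show that this agreement is not an identity.

For back-to-back unmeasured jets, $\eps_k=r_k$ and $a_{kl}=B=0$. Let $q=r_1r_2$. Apply \eq{apriori} to two quark jets and take $N_c\to\infty$ at fixed $N_cy$. After squaring, we find that the leading-color result is at most $(e\,q)^{2N_cy}$.

At full color, $\Psi$ depends only on $\zeta_1\zeta_2$ and has norm at most one for $\abs{\zeta_1\zeta_2}\le1/(16q)$. The physical amplitude is therefore $\Psi^{(0)}+\Psi^{(1)}+\cO(q^2)$. Consider its component with exactly two soft gluons and with both jets in singlets. Let the first gluon be emitted at $(s_1,v)$ in jet 2 and the second at $(s_2,u)$ in jet 1, with $\delta<\abs{u},\abs{v}<(1+\delta)/2$. The amplitude $\Psi^{(0)}$ has no such component.

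In $\Psi^{(1)}$, the second gluon can be emitted by $\bE_1^{(1)}$, which is proportional to $qv$ times the charge of the first gluon. The color factor $f^{abe}f^{aeb}$ is nonzero, so this amplitude is at least $K^{-1}q^{1+N_cs_2}$. The only other contribution is a virtual insertion, which vanishes until both gluons are present. It is bounded by
\begin{equation}
Kq\int_{s_2}^yds\;q^{N_cs}\le\frac{K\,q^{1+N_cs_2}}{N_c\ln(1/q)}\,,
\end{equation}
and so cannot cancel the first. Squaring and integrating over $s_1<s_2$ gives, for small $q$,
\begin{equation}
S_{H\to gg}\ge\frac{q^2}{K\ln^2(1/q)}\,.
\end{equation}
For $N_cy>1$, the ratio of the full-color to the leading-color gap fraction therefore diverges as the cones shrink.

\section{Conclusions}

We have shown that, at single-logarithmic accuracy, the factorized exclusive $N$-jet cross section is the first term of a convergent expansion in the jet radii. The result holds for any number of quark and gluon jets, at finite $N_c$, and with non-global logarithms included. It replaces the one-loop estimate of $1/t^2$ corrections by the explicit all-order bound \eq{error}. The proof rests on the decomposition \eq{Gout} of the veto rate, and on the fact that its single-jet terms dominate all interactions between jets.

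Resummation distinguishes quark jets from gluon jets. A quark jet cannot lower its Casimir by absorbing gluons, so its corrections remain of order $1/t^2$. A gluon jet can become a singlet at the cost of one factor of $1/t^2$, and it then escapes its Sudakov suppression. The correction becomes $t^{-2(1-C_Ay)}/\ln t$, with the coefficient given in \eq{sharp}. For $C_Ay>1$ the singlet channel must be included at leading power.

Three extensions remain open. The first is to make the lower bounds of \secref{sec:app} uniform in the collinear regulator, as the upper bounds already are. The second is to treat shape cuts with $\mu_k\ll\Lambda$, for which gluons also populate the region between the jets. The third is to go beyond single-logarithmic accuracy, where soft quark pairs can change the $N$-ality of a jet and quark jets may lose their protection.

\end{document}
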